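# Short Proofs of the Computational Hardness of Truthful Combinatorial Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract**

Dobzinski and Vondrák proved two hardness theorems for combinatorial auctions with succinctly represented submodular valuations. With $m$ items and $n$ bidders, a polynomial-time deterministic truthful mechanism with ratio $m^{1/2-\epsilon}$ implies $NP=RP$. A truthful-in-expectation mechanism with ratio $n^\gamma$, for a small absolute constant $\gamma>0$, implies $NP\subseteq P/poly$. Their proofs build on the analysis of menus developed for the value oracle model.

We give short proofs of both theorems that do not analyze menus. The first compares two reports of a single bidder. The second follows one number, a bidder's expected utility, along a chain of $O(\log n)$ valuations. The second reduction needs no advice, so its conclusion improves to $NP=RP$.

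## 1 Introduction

How much must we know about a truthful mechanism in order to make it solve SAT? The known reductions for submodular combinatorial auctions first learn a great deal about the bundles and prices that it offers. We show that a few of its incentive constraints are enough.

A combinatorial auction has a set $M$ of $m$ items and $n$ bidders. Bidder $i$ has a monotone valuation $v_i:2^M\to\mathbb R_+$ with $v_i(\emptyset)=0$. Our valuations are *submodular*: the marginal value $v_i(S\cup\{j\})-v_i(S)$ does not increase as $S$ grows. A mechanism receives reports, allocates disjoint bundles $S_1,\dots,S_n$, and charges payments. It is a *$\rho$-approximation* if its expected welfare $\mathbf E\sum_i v_i(S_i)$ is always at least $1/\rho$ times the optimum.

A deterministic mechanism is *truthful* if a true report always maximizes the bidder's utility, that is, value minus payment. A randomized mechanism is *universally truthful* if this holds for every outcome of its coins, and *truthful in expectation* if it holds for expected utility. A class of valuations is *succinctly represented* if its members have descriptions of length $poly(m)$ from which any value $v(S)$ can be computed in polynomial time. Bidders report descriptions, and any description of the true valuation counts as a true report.

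Without incentives, submodular welfare can be approximated within $e/(e-1)$ [17]. A deterministic truthful mechanism achieves $O(\sqrt m)$ [6]. In the value oracle model, Dobzinski [5] ruled out universally truthful $m^{1/2-\epsilon}$-approximations, and Dughmi and Vondrák [10] proved a polynomial lower bound for truthfulness in expectation. Dobzinski and Vondrák [7] then obtained computational hardness for succinct valuations; see also the journal version [9].

The deterministic proof in [7] imports from [5] an exponentially large "structured submenu" of bundles with equal sizes and almost equal prices. It shows how to recognize these bundles by running the mechanism, and then places a circuit for the mechanism inside a bid. Later work reuses this argument [3, 14]. A separate approach through generalizations of the VC dimension [4] gives hardness for other classes, such as general valuations. The truthful-in-expectation proof in [7] imports the density-boosting lemma of [10]. It applies that lemma to convex closures of sets of distributions, and handles prices with a separating line whose slope is supplied as advice. We know of no earlier proof of either theorem that avoids these steps.

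**Our results** We reprove the two main theorems of [7]. Its additional results on public projects and multi-unit auctions are not treated here.

- Unless $NP=RP$, no polynomial-time deterministic truthful or universally truthful mechanism is an $m^{1/2-\epsilon}$-approximation (Theorem 2.1). The only outside tool is a hash family with bounded independence.
- Unless $NP=RP$, for every fixed $n\ge2$, no polynomial-time mechanism that is even approximately truthful in expectation is an $n^\gamma$-approximation (Theorem 3.2). The outside tools are the Valiant–Vazirani theorem and a binary list-decodable code, both of which [7] also uses.

**Techniques and their sources** For the first theorem, we show that a truthful mechanism can find a fairly small member of an upward-closed family of sets, provided the family has a very small member. We keep the random additive bidders of [5], and we cut the bonus valuations of [5, 7] down to two cases. Truthfulness is used once, in the form of weak monotonicity [2]. The problem we reduce from is a version of minimum monotone satisfying assignment [1], and Umans [15] obtained polynomial gaps for such problems using dispersers. We prove the gap we need directly, by hashing prefixes as in sequential decoding of random tree codes [19].

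For the second theorem, we keep the repeated halving of [10], which rests on the symmetry gap [18]. We also keep the method of [8, 7] for hiding a partition in a codeword. The new ingredient is a perturbed square root, for which each halving returns the *same* function multiplied by a constant greater than one. Utilities at successive levels can then be compared directly, and prices need no separate treatment. We also use the known device of doubling a valuation to turn value into utility (see, e.g., [13]).

**Open questions** We have not optimized the exponent for truthfulness in expectation, and do not know its best value. Our proofs also leave untouched the question in [7] about bidding languages that support efficient demand queries.

## 2 Deterministic Truthful Mechanisms

**Theorem 2.1.** *There is a succinctly represented class of monotone submodular valuations with the following property. If, for some fixed $\epsilon>0$, the class admits a polynomial-time $m^{1/2-\epsilon}$-approximation mechanism that is deterministic and truthful, or universally truthful, then $NP=RP$.*

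**Proof sketch** We turn a satisfiable formula into an upward-closed family of sets of labels. The family has a member $Y^*$ containing a $1/n$ fraction of the labels, and any member containing at most a $1/8$ fraction yields a satisfying assignment. Label the items at random, and imagine an additive bidder who prefers the items with labels in $Y^*$. A good mechanism sometimes gives this bidder a bundle in which every label of $Y^*$ is unusually frequent. We cannot submit this bid, because we do not know $Y^*$. We can, however, submit a bid that asks for any bundle whose frequent labels form a member of the family. Truthfulness forces the mechanism to supply such a bundle without making it much larger, so it has few frequent labels.

### 2.1 The Bidding Language

**Additive valuations** The class contains the additive valuations with item values in $\{0,\dots,m\}$, described by listing those values.

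**Family valuations** Let $\mathcal F\subseteq2^M$ be closed under taking supersets, with $\emptyset\notin\mathcal F$. Define

$$w_{\mathcal F}(S)=4^m-D(S),\qquad D(S)=\begin{cases}0&\text{if }S\in\mathcal F,\\ 4^m\,2^{-|S|}&\text{otherwise.}\end{cases}$$

**Lemma 2.2.** *The function $w_{\mathcal F}$ is a monotone submodular valuation.*

*Proof.* We have $w_{\mathcal F}(\emptyset)=0$. Adding an item at least halves $D$, so every marginal value at $S$ lies in $[D(S)/2,D(S)]$. If $S\subsetneq T$, every marginal value at $T$ is therefore at most $D(T)\le D(S)/2$. □

**The encoding of a family** Let $\phi$ be a formula on $\ell$ variables. By adding unused variables, we assume that $\ell$ is a power of two and is at least the length of $\phi$. Let $N\ge\max\{\ell,8\}$ be a power of two. The elements of $[N]$ are called *labels*.

Let $h$ assign a label to each nonempty binary string of length at most $\ell$. We take $h$ from the standard $2N$-wise independent family: polynomials of degree less than $2N$ over a field of size $2^{\Theta(\ell+\log N)}$, with values truncated to $\log_2N$ bits. Sampling and evaluating $h$ take time $poly(N)$.

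For $Y\subseteq[N]$, let $\mathrm{Tree}(Y)$ consist of the nonempty strings $\sigma$ of length at most $\ell$ such that $h$ maps every nonempty prefix of $\sigma$, including $\sigma$ itself, into $Y$. Call $Y$ *accepted* if

$$|\mathrm{Tree}(Y)|\ge2N\quad\text{or}\quad \mathrm{Tree}(Y)\text{ contains a satisfying assignment of }\phi .$$

Three properties hold for every $h$.

- Supersets of accepted sets are accepted, and $\emptyset$ is not accepted.
- Acceptance can be decided in time $poly(N)$, by a depth-first search that stops after finding $2N$ strings.
- If $\phi$ is satisfiable, some set of exactly $\ell$ labels is accepted. Take the labels of the prefixes of a satisfying assignment, and add arbitrary labels if necessary.

Given a labeling $\pi:M\to[N]$ of the items and a threshold $\tau\in[m]$, define

$$H(S)=\{y\in[N]:|S\cap\pi^{-1}(y)|\ge\tau\},\qquad \mathcal F=\{S:H(S)\text{ is accepted}\}.$$

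Our class contains all the resulting valuations $w_{\mathcal F}$ with $N\le m$, described by $(\phi,h,\pi,\tau)$. By the first two properties, they are monotone submodular and succinctly represented.

### 2.2 The Reduction

We first show that a small set can be accepted only because of a satisfying assignment. Call $h$ *good* if $|\mathrm{Tree}(Y)|<2N$ whenever $|Y|\le N/8$.

**Lemma 2.3.** *A random $h$ is good with probability at least $1/2$.*

*Proof.* If $h$ is not good, it maps some prefix-closed set of $2N$ nonempty strings into some $Y$ with $|Y|\le N/8$. Together with the empty string, these strings form a binary tree with $2N+1$ nodes. There are at most $4^{2N+1}$ such trees, since a tree is determined by recording, in depth-first order, which children each node has. By $2N$-wise independence and a union bound over $Y$ and the tree, the probability is at most
$$2^N\cdot4^{2N+1}\cdot8^{-2N}=4\cdot2^{-N}\le 1/2.\qquad\square$$

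Now assume a mechanism as in Theorem 2.1. Given $\phi$, set

$$W=(128\ell)^{\lceil1/(2\epsilon)\rceil},\qquad n=32W,\qquad N=n\ell,\qquad m=8\ell^2nW=(16\ell W)^2 .$$

These are powers of two of size $poly(\ell)$. The approximation ratio is $m^{1/2-\epsilon}\le16\ell W/W^{2\epsilon}\le W/8$.

Let each set $A_1,\dots,A_n$ contain each item independently with probability $1/n$, and let
$$v_i(S)=|S|+W|S\cap A_i| .$$
The next lemma is our only use of the approximation guarantee.

**Lemma 2.4.** *Run the mechanism on $v_1,\dots,v_n$, and choose $i\in[n]$ uniformly. With probability at least $1/(nW)$,*
$$W|S_i\cap A_i|\ge|S_i|+m/n.\tag{1}$$

*Proof.* The expected optimum is at least $W\,\mathbf E|\bigcup_iA_i|\ge Wm/2$, so the expected welfare is at least $4m$. Let $Z_i$ be the left side of (1) minus the right side. The bundles are disjoint, so
$$\sum_iZ_i=\sum_iv_i(S_i)-2\sum_i|S_i|-m\ \ge\ \sum_iv_i(S_i)-3m .$$
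For a uniform $i$ we get $\mathbf E Z_i\ge m/n$. Since $Z_i\le Wm$, it follows that $\Pr[Z_i\ge0]\ge1/(nW)$. □

The following lemma is our only use of truthfulness.

**Lemma 2.5.** *Fix the other reports and the mechanism's coins. Suppose that bidder $i$ receives $S$ on reporting $v_i$, and $T$ on reporting $w_{\mathcal F}$. If $S\in\mathcal F$, then $T\in\mathcal F$ and $|T|\le v_i(S)$.*

*Proof.* Let $p$ and $q$ be the respective payments. Truthfulness gives
$$v_i(S)-p\ge v_i(T)-q,\qquad w_{\mathcal F}(T)-q\ge w_{\mathcal F}(S)-p .$$
Adding these and using $D(S)=0$, we obtain $v_i(T)+D(T)\le v_i(S)$. Hence $|T|\le v_i(T)\le v_i(S)$. Also $D(T)\le v_i(S)\le m^2<2^m$, whereas $D\ge2^m$ outside $\mathcal F$. □

*Proof of Theorem 2.1.* Consider the following algorithm for SAT.

1. Choose a random $h$, a uniform labeling $\pi$, a uniform bidder $i$, and the mechanism's coins. Draw the valuations $v_{i'}$ for $i'\ne i$ as above.
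2. For each $\tau\in[m]$, run the mechanism with bidder $i$ reporting $(\phi,h,\pi,\tau)$, and let $T$ be that bidder's bundle. Search up to $2N$ strings of $\mathrm{Tree}(H(T))$, and accept if one is a satisfying assignment.

The algorithm runs in polynomial time and never accepts an unsatisfiable formula.

Suppose that $\phi$ is satisfiable. Fix a good $h$ and an accepted set $Y^*$ of $\ell$ labels. For the analysis only, put $A_i=\pi^{-1}(Y^*)$. This set contains each item independently with probability $\ell/N=1/n$. Let $S$ be the bundle that bidder $i$ would receive on reporting the corresponding $v_i$, and let $a=|S\cap A_i|$. By Lemma 2.4, inequality (1) holds with probability at least $1/(nW)$. In that case
$$a\ge\frac m{nW}=8\ell^2\qquad\text{and}\qquad v_i(S)=|S|+Wa\le2Wa .$$

Condition on values of $i$, $A_1,\dots,A_n$ and the coins for which (1) holds. This determines $S$, while the labels of the items in $A_i$ remain independent and uniform in $Y^*$. By Chebyshev's inequality, a given label of $Y^*$ occurs fewer than $a/(2\ell)$ times in $S$ with probability at most $4\ell/a\le1/(2\ell)$. So with probability at least $1/2$, the threshold $\tau=\lceil a/(2\ell)\rceil$ gives $H(S)\supseteq Y^*$, and thus $S\in\mathcal F$.

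For this threshold, Lemma 2.5 shows that $H(T)$ is accepted and that
$$|H(T)|\le\frac{|T|}{\tau}\le\frac{2Wa}{a/(2\ell)}=4W\ell=\frac N8 .$$
Since $h$ is good, $\mathrm{Tree}(H(T))$ has fewer than $2N$ strings. It must therefore contain a satisfying assignment, and the search finds one.

Altogether the algorithm accepts with probability at least $1/(4nW)$. Polynomially many repetitions place SAT in $RP$. □

## 3 Truthful-in-Expectation Mechanisms

As in [7], we rule out approximate truthfulness as well.

**Definition 3.1.** *For $0<\theta\le1$, a mechanism is $\theta$-truthful in expectation if, for every bidder and all reports of the others, the expected utility of a true report is at least $\theta$ times that of any other report.*

We work in the model of [10, 7], where expected payments and the expected utilities of true reports are nonnegative. For exact truthfulness this loses no generality: subtract from each bidder's payment the expected payment for reporting the zero valuation. Our reduction never computes payments.

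**Theorem 3.2.** *There is a succinctly represented class of monotone submodular valuations with the following property. Unless $NP=RP$, for every fixed $n\ge2$, any polynomial-time $\rho$-approximation mechanism for $n$ bidders that is $0.999$-truthful in expectation has*
$$\rho\ \ge\ \max\{1.02,\ n^{1/40}/17\}.$$
*In particular, $\rho>n^\gamma$ for $\gamma=10^{-4}$.*

Since $RP\subseteq P/poly$, this implies the corresponding theorem of [7]. From now on, $\theta=0.999$ and $\kappa=1.02$.

**Proof background** We use two standard results.

**Fact 3.3** (Valiant–Vazirani [16]). *Suppose that a randomized polynomial-time algorithm, given any uniquely satisfiable formula of sufficiently large length $\ell$, finds the satisfying assignment with probability at least $1/\ell$. Then $NP=RP$.*

**Fact 3.4** (List decoding [12]; see also [11]). *There are polynomial-time computable maps $\mathrm{Enc}:\{0,1\}^\ell\to\{\pm1\}^m$, with $\ell\le m\le poly(\ell)$, such that given $y\in\{\pm1\}^m$, all $x$ with $\langle y,\mathrm{Enc}(x)\rangle\ge m/\ell$ can be listed in polynomial time.*

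The code length $m$ will be the number of items, and $\delta=1/\ell$. The number of bidders is fixed, and $o(1)$ refers to $\ell\to\infty$.

**Proof sketch** Consider a bidder whose value is the square root of the number of items received from a random set $C$. We construct a valuation that agrees with this one on every bundle the mechanism can find. Yet it is essentially at least $\kappa$ times the square-root valuation of a hidden half of $C$. By truthfulness, halving $C$ and multiplying the valuation by $\kappa$ can hardly raise the bidder's utility. After $\log_2n$ halvings, the bidders' sets overlap little and their values have been multiplied by a power of $n$. A good approximation would then give them high utility, which is a contradiction.

### 3.1 The Bidding Language

**Square-root valuations** For $C\subseteq M$, let $g_C(S)=\sqrt{|S\cap C|/m}$. This valuation is described by $C$.

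**Perturbed valuations** For disjoint $A,B\subseteq M$, let
$$f_{A,B}(S)=\psi\Big(\frac{|S\cap A|}m,\frac{|S\cap B|}m\Big),\qquad \psi(a,b)=\Big((a+b)^2+\tfrac1{10}(a-b-\delta)_+^2\Big)^{1/4},$$
where $t_+=\max\{t,0\}$. Call $S$ *revealing* for $f_{A,B}$ if $|S\cap A|-|S\cap B|>\delta m$.

**Lemma 3.5.** *The function $f_{A,B}$ is a monotone submodular valuation. Moreover:*

*(a) $f_{A,B}(S)=g_{A\cup B}(S)$ unless $S$ is revealing;*

*(b) $f_{A,B}(S)\ge\kappa\,g_A(S)-\kappa\sqrt\delta$ for every $S$.*

*Proof.* Write $\psi=Q^{1/4}$ and $s=a+b$, where $a,b\ge0$. Since $0\le(a-b-\delta)_+\le s$, we have $Q\le1.1s^2$, and both first partial derivatives of $Q$ are continuous and at least $1.8s$. Off the line $a-b=\delta$, all second partial derivatives of $Q$ are at most $2.2$. So away from this line and the origin, for $\mu,\nu\in\{a,b\}$,
$$4Q^{7/4}\,\psi_{\mu\nu}=QQ_{\mu\nu}-\tfrac34Q_\mu Q_\nu\le2.42s^2-2.43s^2<0 .$$
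An axis-parallel line meets the line $a-b=\delta$ only once. Hence, away from the origin, $\psi_a$ and $\psi_b$ are positive and nonincreasing in each variable. The marginal value of an item of $A\cup B$ is the integral of one of them over a segment of length $1/m$. This proves monotonicity and submodularity.

Part (a) is immediate. For (b),
$$\psi(a,b)\ge\psi(a,0)\ge1.1^{1/4}\sqrt{(a-\delta)_+}\ge\kappa(\sqrt a-\sqrt\delta).\qquad\square$$

**The encoding of perturbed valuations** Let $\phi$ be a formula of length $\ell$ with a unique satisfying assignment $x$, padded with zeros to $\ell$ bits. For $z\in\{-1,0,1\}^m$, the pair $(\phi,z)$ describes the valuation $f_{\phi,z}=f_{A,B}$ with
$$A=\{j:z_j\mathrm{Enc}(x)_j=1\},\qquad B=\{j:z_j\mathrm{Enc}(x)_j=-1\}.$$
The union $A\cup B$ is the support of $z$, so it is known without knowing $x$.

**Lemma 3.6.** *Given $(\phi,z)$ and $S$, a polynomial-time procedure either finds $x$ or correctly reports that $S$ is not revealing.*

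*Proof.* Set the coordinates of $z$ outside $S$ to zero. Form $y^+$ and $y^-$ by replacing all zeros with $+1$ and with $-1$, respectively. Then
$$|S\cap A|-|S\cap B|=\tfrac12\langle y^+,\mathrm{Enc}(x)\rangle+\tfrac12\langle y^-,\mathrm{Enc}(x)\rangle .$$
If $S$ is revealing, $x$ is thus on the list that Fact 3.4 produces for $y^+$ or for $y^-$. Test the entries of both lists against $\phi$. □

In either case we can evaluate $f_{\phi,z}(S)$, from its definition or from Lemma 3.5(a). Our class consists of the zero valuation and the valuations $\lambda g_C$ and $\lambda f_{\phi,z}$, where $\lambda$ is a positive rational of at most $m$ bits.

**Rational values** To obtain exactly computable values, let $\xi=m^{-3}$. Approximate each value on a nonempty set $S$ by a rational within $\xi/2$, and add $\xi|S|(2m-|S|)$. The approximation changes each marginal value by at most $\xi$. The added term has marginal values at least $\xi$, which drop by $2\xi$ with each further item. So monotonicity and submodularity are preserved. Values change by $O(1/m)$, which the $o(1)$ terms below absorb, and we keep the same notation.

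### 3.2 The Basic Instance

Fix a mechanism as in Theorem 3.2, and let $L=\lceil\log_2n\rceil$. A *level-$k$ set* contains each item independently with probability $2^{-k}$. In the basic instance, each bidder $i$ independently draws a level-$L$ set $C_i$ and tosses a fair coin. Depending on the coin, the bidder is *broad*, with valuation $g_M$, or *narrow*, with valuation $\frac12\kappa^Lg_{C_i}$.

Choose a *special bidder* uniformly at random, and draw the other bidders as above. Let $R(w)$ be the random bundle that the special bidder receives on reporting $w$. Let $u(w)$ be the expected utility of this report when it is true. Averaging Definition 3.1 over the special bidder's identity and the other reports gives, for all $v,w$ in the class,
$$u(v)\ \ge\ \theta\Big(u(w)+\mathbf E\big[v(R(w))-w(R(w))\big]\Big).\tag{2}$$

Let $V$ be the special bidder's expected value when broad, and $V'$ the expected value when narrow.

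**Lemma 3.7.** *We have $V\le\sqrt{2/n}+o(1)$ and $V+V'\ge\dfrac{\kappa^L}{6\rho\sqrt n}-o(1)$.*

*Proof.* In the basic instance, a uniformly chosen bidder receives at most $m/n$ items in expectation, and is broad with probability $1/2$. Hence $\mathbf E|R(g_M)|\le2m/n$, and Jensen's inequality gives the first bound.

An item lies in $C_i$ and in no other $C_{i'}$ with probability
$$2^{-L}(1-2^{-L})^{n-1}\ge\frac1{2en}>\frac1{9n}.$$
By the law of large numbers, with probability $1-o(1)$ every bidder has at least $m/(9n)$ such items. Giving the narrow bidders these items shows that the expected optimum is at least $\frac n2\cdot\frac{\kappa^L}2\cdot\frac1{3\sqrt n}-o(1)$. The mechanism's expected welfare is $\frac n2(V+V')$, so the second bound follows. □

### 3.3 The Reduction

For $0\le k<L$, let $\mathcal Z_k$ be the distribution of a vector $z\in\{-1,0,1\}^m$ whose support is a level-$k$ set and whose signs are independent and uniform. Whatever $x$ is, the set $A$ defined by $(\phi,z)$ is then a level-$(k+1)$ set.

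Given $\phi$, our algorithm performs the following experiments.

1. For each $k=0,\dots,L-1$, draw $z\sim\mathcal Z_k$ and sample the bundle $R(\kappa^kf_{\phi,z})$.
2. Draw $z\sim\mathcal Z_0$. Run the mechanism with two bidders reporting $f_{\phi,z}$ and $f_{\phi,-z}$, and the rest reporting zero. (This experiment is needed only for small $n$.)

It then applies Lemma 3.6 to each bundle awarded to a perturbed valuation. None of this requires knowing $x$. We stop the mechanism at its time bound, so the algorithm takes polynomial time even if $\phi$ is not uniquely satisfiable.

Assume $NP\ne RP$. By Fact 3.3, there is a sequence of uniquely satisfiable formulas, with $\ell\to\infty$, on which the algorithm finds $x$ with probability less than $1/\ell$. We work along this sequence from now on. Thus *each of these bundles is revealing with probability $o(1)$*.

For $0\le k\le L$, define
$$U_k=\mathbf E\,u(\kappa^kg_C),\qquad\text{where $C$ is a level-$k$ set.}$$

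**Lemma 3.8.** *For $0\le k<L$, we have $U_k\ge\theta^2U_{k+1}-o(1)$.*

*Proof.* Draw $z\sim\mathcal Z_k$ and write $f=f_{\phi,z}=f_{A,B}$. Apply (2) with $v=\kappa^kg_{A\cup B}$ and $w=\kappa^kf$, and average over $z$. These valuations are bounded by a constant. By Lemma 3.5(a), they agree on $R(w)$ with probability $1-o(1)$. Hence
$$U_k\ge\theta\,\mathbf E\,u(\kappa^kf)-o(1).$$
Next apply (2) with $v=\kappa^kf$ and $w=\kappa^{k+1}g_A$. By Lemma 3.5(b), $v\ge w-o(1)$ on every bundle. Since $A$ is a level-$(k+1)$ set,
$$\mathbf E\,u(\kappa^kf)\ge\theta\,U_{k+1}-o(1).\qquad\square$$

*Proof of Theorem 3.2.* Expected payments are nonnegative, so $V\ge U_0$. Apply (2) with $w$ a random narrow valuation and $v=2w$. Since $u(w)\ge0$, this gives $U_L\ge\theta V'-o(1)$. Combining these bounds with Lemma 3.8,
$$V\ \ge\ U_0\ \ge\ \theta^{2L}U_L-o(1)\ \ge\ \theta^{2L+1}V'-o(1).$$
Lemma 3.7 now yields
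$$\frac{\kappa^L}{6\rho\sqrt n}\ \le\ V+V'+o(1)\ \le\ 2\,\theta^{-2L-1}\sqrt{2/n}+o(1).$$
Let $\ell\to\infty$. Since $\theta^2\kappa>1.0179>2^{1/40}$, we obtain
$$\rho\ \ge\ \frac{\theta\,(\theta^2\kappa)^L}{12\sqrt2}\ \ge\ \frac{n^{1/40}}{17}.$$

For the bound $\rho\ge\kappa$, consider the second experiment. Its two valuations are $f_{A,B}$ and $f_{B,A}$, for a uniformly random partition $(A,B)$ of $M$. By Lemma 3.5(b) and the law of large numbers, the allocation $(A,B)$ has expected welfare at least $\kappa\sqrt2-o(1)$. With probability $1-o(1)$, neither of the mechanism's two bundles is revealing. So by Lemma 3.5(a), its expected welfare is at most
$$\mathbf E\big[\sqrt{|S_1|/m}+\sqrt{|S_2|/m}\,\big]+o(1)\le\sqrt2+o(1).$$
Hence $\rho\ge\kappa=1.02$.

Finally, $1.02^{150}>17$, so the two bounds give $\rho^{151}>n^{1/40}$. Therefore $\rho>n^{1/6040}>n^{\gamma}$ for every $n\ge2$. □
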